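# Lower Bounds on Gaussian and Coherent State Rank at Fixed Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulating a bosonic computation by expanding its input in simple states has a cost set by the number of terms. Cottier and Chabaud proved that $n^{\Omega(\log n)}$ coherent states are needed to approach the Boson Sampling input $|1\rangle^{\otimes n}$ arbitrarily closely, and the exact number has since been shown to be $2^n$. If arbitrary Gaussian states and a fixed error are allowed, the best known lower bound is $(11/10)^n$. We prove four results at fixed error.

(i) A superposition of $r$ Gaussian states has fidelity at most $r(4/5)^n$ with any Fock state that has $n$ occupied modes. The base $5/4$, previously known only at zero error, thus holds at every error below one. The bound stays exponential when each term may have stellar rank $(1-\delta)n$.

(ii) Over products of single-mode Gaussian states, the rank of $|1\rangle^{\otimes n}$ is $\Theta((3/2)^n)$.

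(iii) The coherent state rank of $|k\rangle^{\otimes n}$ grows with base $(1+o(1))\sqrt{2\pi k}$ as $k\to\infty$, whereas its zero-error base is $k+1$.

(iv) We determine the logarithm of the coherent state rank of $n$ squeezed vacua up to an additive $O(\log n)$.

All the lower bounds come from one inequality between trace and rank, and none requires an assumption on the coefficients, energies or squeezing of the terms.

## 1 Introduction

Some states of light are easy to follow on a classical computer. Gaussian states, which include the coherent states, are described by polynomially many parameters, and Gaussian operations preserve this description. Expanding an input as a superposition of such states therefore leads to simulation algorithms whose cost is governed by the number of terms [MA23, DK24, HTFY24]. For qubits, the same strategy leads to the stabilizer rank [BG16]. The natural test cases in optics are single photons, used in Boson Sampling [AA11], and squeezed vacua, used in Gaussian Boson Sampling [HKS+17].

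Cottier and Chabaud [CC26] showed that $n^{\Omega(\log n)}$ coherent states are needed to approximate $|1\rangle^{\otimes n}$ to arbitrary precision. They conjectured the value $2^n$ and asked for bounds that allow all Gaussian states. Reardon-Smith [RS26] proved the conjecture, obtaining the value $\prod_i(k_i+1)$ for every Fock state $|\boldsymbol k\rangle$. That work also gives approximate bounds in which this product is multiplied by a function of the fidelity. Wei, Wu, Liu and Liu [WWLL26] proved exponential Gaussian rank for tensor powers of every pure non-Gaussian state. For $|1\rangle^{\otimes n}$, their bounds are $(5/4)^n$ at zero error and $(11/10)^n$ at fixed error for sufficiently large $n$.

A simulator has no need for arbitrary precision, so the fixed-error bounds are the ones that constrain it. They cannot be inferred from the zero-error bounds: we will see Fock states whose rank drops exponentially as soon as a fixed error is tolerated.

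In this work, we raise the fixed-error Gaussian bound from $(11/10)^n$ to $(1-\varepsilon)(5/4)^n$, for every $n$ and every infidelity $\varepsilon$. We then apply the same method to smaller families of terms, where we can match it with explicit decompositions.

### 1.1 Technical overview of results

#### 1.1.1 Definitions

For a unit vector $|\psi\rangle$ and a nonzero vector $|\phi\rangle$, the fidelity is $F(\psi,\phi)=|\langle\psi|\phi\rangle|^2/\|\phi\|^2$. Throughout, $0<\varepsilon<1$.

**Definition 1 (Ranks at fixed error).** The $\varepsilon$-approximate rank of $|\psi\rangle$ over a family of states is the least $r$ such that some linear combination $|\phi\rangle$ of $r$ members of the family has $F(\psi,\phi)\ge1-\varepsilon$. We denote it by $\kappa_\varepsilon$ for coherent states, by $\chi_\varepsilon^{\rm prod}$ for products of single-mode Gaussian states, and by $\chi_\varepsilon$ for all Gaussian states.

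These families are nested, so $\chi_\varepsilon\le\chi^{\rm prod}_\varepsilon\le\kappa_\varepsilon$. The ranks at zero error, or border ranks, are the limits as $\varepsilon\to0$. The norm error used in [WWLL26] corresponds to $\sqrt\varepsilon$.

#### 1.1.2 Gaussian rank results

Our main result is the following (see Theorem 5 for a stronger statement).

**Theorem 1 (Gaussian rank of Fock states).** *Every Fock state $|\boldsymbol k\rangle$ with $n$ occupied modes, and in particular $|1\rangle^{\otimes n}$, satisfies*
$$\chi_\varepsilon(|\boldsymbol k\rangle)\ge(1-\varepsilon)(5/4)^n .$$

*Proof sketch.* Apply products of creation and annihilation operators to an approximant $|\phi\rangle$, and collect the results as the columns of a matrix. Products of at most $p$ operators map a Gaussian state into a space of dimension $\binom{n+p}{n}$, so these columns have small rank. We arrange the matrix so that every diagonal entry is the same multiple of $\langle\boldsymbol k|\phi\rangle$. We also choose weights so that no other Fock component of $|\phi\rangle$ contributes more to the Frobenius norm, per unit of probability, than $|\boldsymbol k\rangle$ does. A matrix with a large trace and a small Frobenius norm must have large rank. ∎

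When the terms are unentangled, the method is tight up to a constant factor.

**Theorem 2 (Rank over product Gaussian states).** *For every $n\ge1$,*
$$(1-\varepsilon)(3/2)^n\le\chi_\varepsilon^{\rm prod}(|1\rangle^{\otimes n})<2\,(3/2)^n .$$

*Proof sketch.* The lower bound uses three operators per mode, which span only two dimensions on a single-mode Gaussian state. For the upper bound, we use squeezing to cancel the two-photon amplitude of a weakly displaced vacuum. This gap in the Fock expansion lets each additional photon multiply the number of terms by about $3/2$. ∎

#### 1.1.3 Coherent state rank results

Let $\beta_k=e^kk!/k^k$, with $\beta_0=1$, and define
$$u_k=\min(k+1,\beta_k),\qquad \ell_k=\begin{cases}k+1,&k\le2,\\[2pt] 2^{-k}\Big(\sum_{a=0}^k\sqrt{\tbinom ka}\Big)^2,&k\ge3.\end{cases}$$

**Theorem 3 (Coherent state rank of Fock states).** *Every Fock state satisfies*
$$(1-\varepsilon)\prod_i\ell_{k_i}\le\kappa_\varepsilon(|\boldsymbol k\rangle)\le\frac2\varepsilon\prod_iu_{k_i}.$$
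*Moreover $\ell_k=u_k=k+1$ for $k\le2$, $u_k<k+1$ for $k\ge5$, and $\ell_k\sim u_k\sim\sqrt{2\pi k}$ as $k\to\infty$.*

*Proof sketch.* The lower bound compares the trace and the Frobenius norm of a weighted multimode Hankel matrix. The upper bound samples coherent states with random phases. ∎

Thus the zero-error value $\prod_i(k_i+1)$ is stable up to a factor $1-\varepsilon$ when all occupations are at most two. It is exponentially too large for $|k\rangle^{\otimes n}$ with $k\ge5$.

A squeezed vacuum has infinite coherent state rank at zero error [CC26]. At fixed error we find the growth rate of its tensor powers, together with the second-order term. Let $g(x)=(x+1)\ln(x+1)-x\ln x$, and let $\Phi$ be the standard normal distribution function.

**Theorem 4 (Coherent state rank of squeezed vacua).** *Fix $\varepsilon$ and a squeezed vacuum $|\xi\rangle$ of mean photon number $\bar n>0$. As $n\to\infty$,*
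$$\ln\kappa_\varepsilon(|\xi\rangle^{\otimes n})=\frac n2\,g(\bar n)+\Phi^{-1}(1-\varepsilon)\sqrt{\frac{n\,\bar n(\bar n+1)}2}\,\ln\Big(1+\frac1{\bar n}\Big)+O(\log n).$$

*Proof sketch.* In each sector of fixed total photon number, the trace bound and random sampling give matching estimates. The Berry–Esseen theorem determines which sectors must be kept. ∎

### 1.2 Discussion and open questions

The dimension count behind Theorem 1 is that of Kayal's method of shifted partial derivatives [Kay12], and it appears as a Schmidt rank bound in [WWLL26]. The inequality between trace and rank is classical; see for instance [Alo09]. Our contribution is a weighted version of this inequality, together with weights for which no loss occurs in passing to fixed error.

For coherent states, the usual certificate is the Schmidt decomposition obtained on a beam splitter [VS14]. For single photons it already gives the lower bound $(1-\varepsilon)2^n$, which we do not claim as new. In general, truncating this decomposition certifies only the entanglement entropy as a growth rate. For $|k\rangle^{\otimes n}$ this gives a base asymptotic to $\sqrt{\pi ek/2}$, and for weak squeezing it gives about half the rate in Theorem 4. Our bounds are stronger because they use the fact that the diagonal entries of the matrix all encode the same amplitude. For $k\ge3$, the quantity $\log_2\ell_k$ is the entanglement potential of $|k\rangle$ defined in [ACR05].

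We do not determine the growth rate over all Gaussian states, nor do we improve the zero-error base $5/4$. With Proposition 1 below, the base for $|1\rangle^{\otimes n}$ lies between $5/4$ and $\sqrt2$ at every error. Closing this gap is the main remaining question. Another is to find the exact coherent state base of $|k\rangle^{\otimes n}$ for each $k\ge3$. As in the earlier works, our lower bounds concern the size of decompositions and do not restrict other kinds of classical algorithms.

## 2 Preliminaries

### 2.1 Stellar functions

We use multi-index notation and identify $|\phi\rangle=\sum_{\boldsymbol m}\phi_{\boldsymbol m}|\boldsymbol m\rangle$ with its stellar function [CMG20],
$$f_\phi(z)=\sum_{\boldsymbol m}\phi_{\boldsymbol m}\frac{z^{\boldsymbol m}}{\sqrt{\boldsymbol m!}} .$$
This function is entire, and $\|\phi\|^2=\pi^{-n}\int_{\mathbb C^n}|f_\phi(z)|^2e^{-|z|^2}\,d^{2n}z$. Multiplication by $z_i$ is the creation operator, and $\partial_i$ is its adjoint.

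Up to a scalar, Gaussian states have stellar functions $\exp(\frac12z^TAz+b^Tz)$ with $A=A^T$ and $\|A\|<1$. Product Gaussian states have diagonal $A$, and coherent states have $A=0$. A state has *stellar rank* at most $s$ if its stellar function is a Gaussian one multiplied by a polynomial of degree at most $s$. We write $\Pi_N$ for the projector onto total photon number $N$.

The squared distance from a unit vector $\psi$ to the line through $v$ is $1-F(\psi,v)$. Hence $\|\psi-v\|^2\le\varepsilon$ implies $F(\psi,v)\ge1-\varepsilon$.

### 2.2 Two ways of building decompositions

The first construction is standard in the study of border rank, and was used for coherent states in [MA23].

**Lemma 1 (Taylor coefficients).** *Let $q_\lambda(z)$ have degree at most two in $z$, with coefficients polynomial in $\lambda$ and with $q_0$ constant. Write $e^{q_\lambda}=\sum_j\lambda^jg_j$. Every linear combination of $g_0,\dots,g_S$ is a norm limit of linear combinations of $S+1$ of the Gaussian vectors $e^{q_\lambda}$.*

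*Proof.* For small $|\lambda|$ we have $|e^{q_\lambda(z)}|\le Ce^{|z|^2/4}$, so the series in $\lambda$ converges in norm near zero. With $\omega=e^{2\pi i/(S+1)}$ and $0\le j\le S$,
$$\frac1{(S+1)\lambda^j}\sum_{l=0}^S\omega^{-jl}e^{q_{\lambda\omega^l}}=g_j+O(\lambda^{S+1}).$$
The same $S+1$ vectors serve for all $j$. ∎

The second is the sampling argument used for the stabilizer rank [BBC+19].

**Lemma 2 (Sampling).** *Let $v$ be a random vector with mean $\bar v$ and $\|v\|^2\le\Xi$. Some average of $N$ values of $v$ lies within squared distance $(\Xi-\|\bar v\|^2)/N$ of $\bar v$.*

*Proof.* For $N$ independent samples, the expected squared distance is $(\mathbb E\|v\|^2-\|\bar v\|^2)/N$. ∎

## 3 Lower bounds on the Gaussian rank

### 3.1 A generic trace inequality

**Lemma 3 (Weighted trace inequality).** *Let $(e_a)$ be a countable orthonormal family in a Hilbert space. To each index $a$ attach a vector $v_a$ and a degree $p(a)\in\mathbb N$. Let $R_p$ be the dimension of $V_p=\operatorname{span}\{v_a:p(a)\le p\}$. If $0<t<1$ and $\sum_pt^pR_p<\infty$, then*
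$$\Big(\sum_at^{p(a)}|\langle e_a,v_a\rangle|\Big)^2\le\Big((1-t)\sum_{p\ge0}t^pR_p\Big)\sum_at^{p(a)}\|v_a\|^2. \tag{1}$$

*Proof.* Let $P_p$ be the orthogonal projector onto $V_p$, and set $P_{-1}=0$ and $R_{-1}=0$. The differences $E_j=P_j-P_{j-1}$ are mutually orthogonal projectors of rank $R_j-R_{j-1}$. Since $v_a\in V_{p(a)}$,
$$|\langle e_a,v_a\rangle|\le\|P_{p(a)}e_a\|\,\|v_a\| .$$
By the Cauchy–Schwarz inequality, it remains to bound
$$\sum_at^{p(a)}\|P_{p(a)}e_a\|^2=\sum_j\sum_{a:\,p(a)\ge j}t^{p(a)}\|E_je_a\|^2\le\sum_jt^j(R_j-R_{j-1})=(1-t)\sum_jt^jR_j .$$
The inequality uses $t^{p(a)}\le t^j$ and $\sum_a\|E_je_a\|^2\le\operatorname{rank}E_j$. ∎

Taking all degrees equal to zero, and the $v_a$ to be the columns of a square matrix, recovers the classical inequality
$$|\operatorname{Tr}M|^2\le\operatorname{rank}(M)\,\|M\|_F^2. \tag{2}$$

### 3.2 Fock amplitudes of Gaussian superpositions

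We now prove the formal version of Theorem 1 and the lower bound of Theorem 2.

**Theorem 5 (Amplitude bounds).** *Let $|\boldsymbol k\rangle$ be a Fock state with $n$ occupied modes.*

*(a) If $|\phi\rangle$ is a linear combination of $r$ states of stellar rank at most $s$, then for all $0<t<1$,*
$$|\langle\boldsymbol k|\phi\rangle|^2\le\frac{r\,t^{-s}}{(1+t-t^2)^n}\,\|\phi\|^2 .$$
*For Gaussian terms, $s=0$ and $t=1/2$ give $|\langle\boldsymbol k|\phi\rangle|^2\le r(4/5)^n\|\phi\|^2$.*

*(b) If $|\phi\rangle$ is a linear combination of $r$ product Gaussian states, then $|\langle\boldsymbol k|\phi\rangle|^2\le r(2/3)^n\|\phi\|^2$.*

*Both bounds extend to norm limits of such combinations.*

*Proof.* Projecting an unoccupied mode onto the vacuum sets its variable to zero. This preserves the form of the terms and the amplitude $\langle\boldsymbol k|\phi\rangle$, and does not increase the norm. We may therefore assume that there are $n$ modes and that every $k_i\ge1$. The statement about limits follows by continuity.

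Rescale the stellar function by setting
$$h(z)=f_\phi(\sqrt{k_1}z_1,\dots,\sqrt{k_n}z_n)=\sum_{\boldsymbol m}h_{\boldsymbol m}z^{\boldsymbol m}.$$
Then
$$|h_{\boldsymbol m}|^2=|\phi_{\boldsymbol m}|^2\prod_i\frac{k_i^{m_i}}{m_i!},\qquad |h_{\boldsymbol k}|^2=B\,|\phi_{\boldsymbol k}|^2,\qquad B:=\prod_i\frac{k_i^{k_i}}{k_i!}. \tag{3}$$

We apply Lemma 3 in the auxiliary Hilbert space in which the monomials $z^{\boldsymbol m}$ are orthonormal. Its norm, written $\|\cdot\|_*$, is the $\ell^2$ norm of the Taylor coefficients, and it is finite on every entire function.

For $\boldsymbol d\in\{-1,0,1,2,\dots\}^n$, let $X_{\boldsymbol d}$ act on the variable $z_i$ as $k_i^{-1}\partial_i$ if $d_i=-1$, and as multiplication by $z_i^{d_i}$ otherwise. Set
$$v_{\boldsymbol d}=X_{\boldsymbol d}h,\qquad e_{\boldsymbol d}=z^{\boldsymbol k+\boldsymbol d},\qquad p(\boldsymbol d)=\sum_i|d_i| .$$
The $e_{\boldsymbol d}$ are distinct monomials, hence orthonormal. The operator $X_{\boldsymbol d}$ sends $z^{\boldsymbol m}$ to $z^{\boldsymbol m+\boldsymbol d}\prod_{i:d_i=-1}(m_i/k_i)$, which is zero if a resulting exponent is negative. It follows that
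$$\langle e_{\boldsymbol d},v_{\boldsymbol d}\rangle_*=h_{\boldsymbol k},\qquad\|v_{\boldsymbol d}\|_*^2=\sum_{\boldsymbol m}|h_{\boldsymbol m}|^2\prod_{i:d_i=-1}\frac{m_i^2}{k_i^2}. \tag{4}$$

To compare these norms with the physical one, we use the following inequality, proved in Appendix A.

**Lemma 4.** *For integers $k\ge1$ and $m\ge0$, and for $0\le\theta\le1/3$,*
$$\frac{k^m}{m!}\Big(1-\theta+\theta\frac{m^2}{k^2}\Big)\le\frac{k^k}{k!}.$$

Suppose the $d_i$ are drawn independently, each being equal to $-1$ with probability $\theta\le1/3$. Equations (3) and (4) and Lemma 4 give
$$\mathbb E\|v_{\boldsymbol d}\|_*^2=\sum_{\boldsymbol m}|\phi_{\boldsymbol m}|^2\prod_i\frac{k_i^{m_i}}{m_i!}\Big(1-\theta+\theta\frac{m_i^2}{k_i^2}\Big)\le B\,\|\phi\|^2. \tag{5}$$

*Part (a).* The function $h$ is a sum of $r$ terms $Pe^q$, where $P$ and $q$ are polynomials with $\deg P\le s$ and $\deg q\le2$. Differentiating such a term, or multiplying it by a variable, raises the degree of the prefactor by at most one. The space of polynomials of degree at most $p+s$ in $n$ variables has dimension $\binom{n+p+s}{n}$. Hence $R_p\le r\binom{n+p+s}n$, and
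$$(1-t)\sum_{p\ge0}t^pR_p\le r(1-t)\,t^{-s}\sum_{j\ge0}t^j\binom{n+j}n=r\,t^{-s}(1-t)^{-n}.$$

Let $Z=\sum_{d\ge-1}t^{|d|}=t+\frac1{1-t}$. The weights $t^{p(\boldsymbol d)}/Z^n$ form a product distribution with
$$\theta=\frac tZ=\frac{t(1-t)}{1+t(1-t)}\le\frac15 .$$
Substituting (4) and (5) into (1) yields
$$Z^{2n}B\,|\phi_{\boldsymbol k}|^2\le r\,t^{-s}(1-t)^{-n}\,Z^nB\,\|\phi\|^2 .$$
Since $Z(1-t)=1+t-t^2$, this proves (a).

*Part (b).* Keep only $\boldsymbol d\in\{-1,0,1\}^n$. For a product Gaussian term $e^q$, the derivative $\partial_iq$ is an affine function of $z_i$ alone. Thus $X_{\boldsymbol d}e^q$ is $e^q$ times a polynomial of degree at most one in each variable. The $3^n$ vectors $v_{\boldsymbol d}$ therefore span at most $r2^n$ dimensions.

Apply Lemma 3 with all degrees set to zero, and (5) with the uniform distribution, for which $\theta=1/3$. This gives
$$9^nB\,|\phi_{\boldsymbol k}|^2\le r\,2^n\,3^nB\,\|\phi\|^2,$$
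which is (b). ∎

Theorem 1 and the lower bound of Theorem 2 follow by imposing $F\ge1-\varepsilon$.

The state $|1\rangle^{\otimes n}$ is a single term of stellar rank $n$. The next result shows that any fixed fractional reduction of this stellar rank costs exponentially many terms.

**Corollary 1 (Non-Gaussian terms).** *Let $0<\delta\le1$. A superposition of $r$ states of stellar rank at most $(1-\delta)n$ has fidelity at most $r\,e^{-\delta^2n/10}$ with $|1\rangle^{\otimes n}$.*

*Proof.* Take $t=1-\nu$ with $\nu=\delta/5$ in Theorem 5(a). Then
$$t^{1-\delta}(1+t-t^2)=(1-\nu)^{-\delta}(1-2\nu^2+\nu^3).$$
Since $\nu\le1/5$, the logarithm of this quantity is at least $\delta\nu-\frac52\nu^2=\delta^2/10$. ∎

A Boson Sampling simulator could discard every component whose total photon number differs from $n$. This saves at most a linear factor.

**Corollary 2 (Post-selection on photon number).** *If $|\phi\rangle$ is a superposition of $r$ Gaussian states and $\Pi_n|\phi\rangle\ne0$, then $F(|1\rangle^{\otimes n},\Pi_n|\phi\rangle)\le(n+1)\,r\,(4/5)^n$.*

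*Proof.* For a Gaussian term $e^{q(z)}$, the $n$-photon component is the coefficient of $\lambda^n$ in $e^{q(\lambda z)}$. By Lemma 1, $\Pi_n|\phi\rangle$ is a limit of combinations of $(n+1)r$ Gaussian states. Apply Theorem 5(a). ∎

### 3.3 Decompositions of $|1\rangle^{\otimes n}$

The following proposition completes the proof of Theorem 2.

**Proposition 1.** *The state $|1\rangle^{\otimes n}$ is a norm limit of combinations of $2^{\lceil n/2\rceil}$ Gaussian states. It is also a norm limit of combinations of fewer than $2(3/2)^n$ product Gaussian states.*

*Proof.* The function $z_1z_2$ is the coefficient of $\lambda$ in $e^{\lambda z_1z_2}$, and $z_1$ is the coefficient of $\lambda$ in $e^{\lambda z_1}$. Pairing the modes and applying Lemma 1 proves the first claim. A similar pairing underlies Björklund's hafnian algorithm [Bjö12].

For the second claim, write
$$e^{x-x^2/2}=\sum_mc_mx^m,\qquad c_0=c_1=1,\quad c_2=0 .$$
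Define $S_0=0$, $w_i=\lfloor S_{i-1}/2\rfloor+1$ and $S_i=S_{i-1}+w_i$. Then $2w_i>S_{i-1}$. Also $S_i+2\le\frac32(S_{i-1}+2)$, so $S_n+1<2(3/2)^n$.

Consider the family of product Gaussian vectors
$$G_\lambda(z)=\prod_{i=1}^n\exp\Big(\lambda^{w_i}z_i-\tfrac12\lambda^{2w_i}z_i^2\Big).$$
Its coefficient of $\lambda^{S_n}$ is the polynomial
$$P(z)=\sum_{\boldsymbol w\cdot\boldsymbol m=S_n}c_{m_1}\cdots c_{m_n}\,z^{\boldsymbol m},$$
in which $z_1\cdots z_n$ has coefficient one.

Let $z^{\boldsymbol m}$ be any other monomial that occurs in $P$, and let $i$ be the largest index with $m_i\ne1$. Then $\sum_{j\le i}w_jm_j=S_i<3w_i$, so $m_i\le2$. Since $c_2=0$, we must have $m_i=0$. With $\gamma_j=(S_n+1)^j$, and using $\sum_jm_j\le S_n$, we obtain
$$\sum_j\gamma_j(m_j-1)\le-\gamma_i+\gamma_{i-1}S_n<0 .$$
Consequently, as $\Lambda\to\infty$,
$$\Lambda^{-\sum_j\gamma_j}\,P(\Lambda^{\gamma_1}z_1,\dots,\Lambda^{\gamma_n}z_n)\longrightarrow z_1\cdots z_n$$
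within a finite-dimensional space of polynomials, and hence in norm.

For each fixed $\Lambda$, apply Lemma 1 to the family $G_\lambda(\Lambda^{\gamma_1}z_1,\dots,\Lambda^{\gamma_n}z_n)$. It shows that the left-hand side is a limit of combinations of $S_n+1$ product Gaussian states. The set of such limits is closed, so it contains $z_1\cdots z_n$. ∎

## 4 Coherent state rank at fixed error

### 4.1 Fock states

*Proof of Theorem 3.* We begin with the lower bound. Let $|\phi\rangle$ be a combination of $r$ coherent states with amplitudes $\boldsymbol\alpha_l$. The rescaled coefficients $\mu_{\boldsymbol m}=\sqrt{\boldsymbol m!}\,\phi_{\boldsymbol m}$ have the form $\sum_{l=1}^rc_l\boldsymbol\alpha_l^{\boldsymbol m}$. The Hankel matrix $(\mu_{\boldsymbol a+\boldsymbol b})$ therefore has rank at most $r$. This observation is the starting point of [CC26], and a multimode matrix with the same property is used in [RS26].

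For each mode, choose nonnegative weights $\rho_i$ supported on $\{0,\dots,k_i\}$. For $0\le\boldsymbol a,\boldsymbol a'\le\boldsymbol k$, define
$$M_{\boldsymbol a,\boldsymbol a'}=\mu_{\boldsymbol a+\boldsymbol k-\boldsymbol a'}\prod_i\sqrt{\rho_i(a_i)\,\rho_i(k_i-a_i')} .$$
This matrix arises from a submatrix of the Hankel matrix by rescaling rows and columns, so its rank is at most $r$. Writing $*$ for convolution, we have
$$|\operatorname{Tr}M|^2=|\phi_{\boldsymbol k}|^2\prod_ik_i!\Big(\sum_a\sqrt{\rho_i(a)\rho_i(k_i-a)}\Big)^2,$$
$$\|M\|_F^2=\sum_{\boldsymbol m}|\phi_{\boldsymbol m}|^2\prod_im_i!\,(\rho_i*\rho_i)(m_i).$$
By (2),
$$r\ge F(|\boldsymbol k\rangle,\phi)\prod_i\frac{k_i!\big(\sum_a\sqrt{\rho_i(a)\rho_i(k_i-a)}\big)^2}{\max_m\,m!\,(\rho_i*\rho_i)(m)}. \tag{6}$$

For a mode with occupation $k\ne2$, take $\rho(a)=2^{-a}/a!$ for $0\le a\le k$. Then $m!(\rho*\rho)(m)\le2^{-m}\sum_a\binom ma=1$. The numerator in (6) is $2^{-k}\big(\sum_a\sqrt{\binom ka}\big)^2$, which equals $\ell_k$, also when $k=0$ or $k=1$.

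For $k=2$, take $\rho(a)=2^{-a}$ for $0\le a\le2$. The values of $m!(\rho*\rho)(m)$ for $m=0,\dots,4$ are $1,1,\frac32,\frac32,\frac32$, and the numerator is $\frac92$. The ratio is $3=\ell_2$. We have thus shown
$$F(|\boldsymbol k\rangle,\phi)\le\frac r{\prod_i\ell_{k_i}}, \tag{7}$$
which gives the lower bound.

For the upper bound, let $\varphi$ be a uniform random phase. The Fock expansion of a coherent state gives
$$|k\rangle=\mathbb E\Big[\sqrt{\beta_k}\,e^{-ik\varphi}\,\big|\sqrt k\,e^{i\varphi}\big\rangle\Big].$$
Use independent phases on the modes with $\beta_{k_i}<k_i+1$, and let $\Xi$ be the product of their $\beta_{k_i}$. By Lemma 2, the state of these modes lies within squared distance less than $\varepsilon$ of a combination of $\lceil\Xi/\varepsilon\rceil\le2\Xi/\varepsilon$ coherent states.

By Lemma 1 with $q_\lambda=\lambda z$, each remaining mode is a limit of combinations of $k_i+1$ coherent states. Taking tensor products proves the upper bound. The comparisons between $\ell_k$ and $u_k$ are proved in Appendix B. ∎

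### 4.2 Squeezed vacua

A phase shift preserves coherent states, so we may assume that the stellar function of $|\xi\rangle^{\otimes n}$ is proportional to $e^{\tau Q/2}$, with $Q=z_1^2+\dots+z_n^2$ and $0<\tau<1$. Hence
$$|\xi\rangle^{\otimes n}=\sum_{j\ge0}\sqrt{p_j}\,|q_j\rangle,\qquad q_j=Q^j/\|Q^j\| .$$
Here $p_j=\Pr(J=j)$, where $J$ is half the total photon number. It is a sum of $n$ independent, identically distributed variables with finite moments of all orders. Its mean and variance are
$$\bar J=\frac{n\bar n}2,\qquad\sigma^2=\frac{n\,\bar n(\bar n+1)}2 .$$

Let $\Delta=\sum_i\partial_i^2$. For $f$ homogeneous of degree $2j$, we have $\langle Q^j,f\rangle=\Delta^jf$. The identity $\Delta Q^j=2j(n+2j-2)Q^{j-1}$ then gives
$$\|Q^j\|^2=(2j)!\,D_j,\qquad D_j:=\prod_{i=0}^{j-1}\frac{n+2i}{1+2i}. \tag{8}$$
The sequence $D_j$ is nondecreasing. We first bound the overlap within one sector.

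**Lemma 5.** *If $|\phi\rangle$ is a combination of $r$ coherent states, then $|\langle q_j|\phi\rangle|^2\le(r/D_j)\,\|\Pi_{2j}\phi\|^2$.*

*Proof.* The stellar function of $\Pi_{2j}|\phi\rangle$ has the form $f=\sum_{l=1}^rc_l(\boldsymbol\alpha_l\cdot z)^{2j}$, where the dot product is bilinear. Define the $n^j\times n^j$ matrix
$$T=\sum_{l=1}^rc_l\,\boldsymbol\alpha_l^{\otimes j}\,(\boldsymbol\alpha_l^{\otimes j})^T,$$
which has rank at most $r$. We have the two identities
$$\langle(\boldsymbol\alpha\cdot z)^{2j},(\boldsymbol\alpha'\cdot z)^{2j}\rangle=(2j)!\,\langle\boldsymbol\alpha,\boldsymbol\alpha'\rangle^{2j},\qquad\Delta^j(\boldsymbol\alpha\cdot z)^{2j}=(2j)!\,(\boldsymbol\alpha\cdot\boldsymbol\alpha)^j .$$
They give $\|f\|^2=(2j)!\,\|T\|_F^2$ and $\langle Q^j,f\rangle=(2j)!\operatorname{Tr}T$. By (2), $|\langle Q^j,f\rangle|^2\le r\,(2j)!\,\|f\|^2$. Dividing by $\|Q^j\|^2=(2j)!\,D_j$ finishes the proof. ∎

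*Proof of Theorem 4.* Put $y=\Phi^{-1}(1-\varepsilon)$. The Berry–Esseen theorem [Fel71, XVI.5] gives $\Pr(J\le x)=\Phi((x-\bar J)/\sigma)+O(n^{-1/2})$, uniformly in $x$. Since $\Phi'(y)>0$ and $\sigma=\Theta(\sqrt n)$, there is a constant $K$ such that, for large $n$, the integers $L_\pm=\lfloor\bar J+y\sigma\pm K\rfloor$ satisfy
$$\Pr(J\le L_-)\le1-\varepsilon-n^{-1/2},\qquad\Pr(J>L_+)\le\varepsilon-n^{-1/2}. \tag{9}$$

For the lower bound, let $|\phi\rangle$ be a normalized combination of $r$ coherent states. Lemma 5 and the Cauchy–Schwarz inequality give
$$F(|\xi\rangle^{\otimes n},\phi)\le\Big(\sum_j\sqrt{p_j\min(1,r/D_j)}\;\|\Pi_{2j}\phi\|\Big)^2\le\sum_jp_j\min(1,r/D_j)\le\Pr(J\le L_-)+\frac r{D_{L_-}}.$$
By (9), fidelity at least $1-\varepsilon$ requires $r\ge D_{L_-}/\sqrt n$.

For the upper bound, let $\boldsymbol x$ be uniform on the real unit sphere. Let $|2j;\boldsymbol x\rangle$ be the unit vector with stellar function $(\boldsymbol x\cdot z)^{2j}/\sqrt{(2j)!}$. Its mean is invariant under $O(n)$ and is therefore a multiple of $|q_j\rangle$; this is Hilbert's identity [Rez92]. By (8), $\langle q_j|2j;\boldsymbol x\rangle=D_j^{-1/2}$, which fixes the multiple. Thus the random vector
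$$|C_{\boldsymbol x}\rangle=\sum_{j\le L_+}\sqrt{p_jD_j}\;|2j;\boldsymbol x\rangle$$
has mean $\sum_{j\le L_+}\sqrt{p_j}\,|q_j\rangle$ and squared norm at most $D_{L_+}$.

Apply Lemma 2 with $N=\lceil2\sqrt n\,D_{L_+}\rceil$. The sampling error is orthogonal to the discarded sectors. Some average of $N$ vectors $|C_{\boldsymbol x}\rangle$ therefore lies within squared distance
$$\Pr(J>L_+)+\frac{D_{L_+}}N<\varepsilon$$
of $|\xi\rangle^{\otimes n}$. By Lemma 1 with $q_\lambda=\lambda\,\boldsymbol x\cdot z$, each $|C_{\boldsymbol x}\rangle$ is a limit of combinations of $2L_++1$ coherent states. Altogether,
$$\frac{D_{L_-}}{\sqrt n}\le\kappa_\varepsilon(|\xi\rangle^{\otimes n})\le(2L_++1)\,\big\lceil2\sqrt n\,D_{L_+}\big\rceil. \tag{10}$$

Finally, for $j=\Theta(n)$, Stirling's formula gives
$$\ln D_j=\ln\left[\frac{\Gamma(n/2+j)}{\Gamma(n/2)\,j!}\cdot\frac{4^j}{\binom{2j}j}\right]=\frac n2\,g\Big(\frac{2j}n\Big)+O(\log n).$$
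At $j=L_\pm$, a Taylor expansion about $\bar n$ turns this into $\frac n2g(\bar n)+y\sigma\,g'(\bar n)+O(\log n)$. Since $g'(\bar n)=\ln(1+1/\bar n)$, the theorem follows from (10). ∎

## A Proof of Lemma 4

If $m\le k$, then $1-\theta+\theta m^2/k^2\le1$ and $k^m/m!\le k^k/k!$, so the claim holds. Otherwise write $m=k+x$ with $x\ge1$. Then
$$1-\theta+\theta\frac{m^2}{k^2}=1+\theta\,\frac{2kx+x^2}{k^2}\le1+\frac{x(x+2)}{3k}\le1+\frac{x(x+1)}{2k}\le\prod_{j=1}^x\Big(1+\frac jk\Big).$$
The middle inequality is equivalent to $x\ge1$. The final product equals $(k^k/k!)\big/(k^m/m!)$. ∎

## B Comparison of the bases in Theorem 3

Since $\beta_1=e>2$ and $\beta_2=e^2/2>3$, we have $u_k=k+1=\ell_k$ for $k\le2$.

Stirling's bounds give $\sqrt{2\pi k}\le\beta_k\le\sqrt{2\pi k}\,e^{1/(12k)}$. For $k\ge5$,
$$\frac{\beta_k^2}k\le2\pi e^{1/30}<7<\frac{(k+1)^2}k .$$
So $u_k=\beta_k<k+1$ in this range, and $u_k\sim\sqrt{2\pi k}$.

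The coherent state $|\sqrt k\rangle$ has fidelity $1/\beta_k$ with $|k\rangle$. Equation (7) with $r=1$ therefore gives $\ell_k\le\beta_k$.

For the other direction, fix $L>0$ and write $a=k/2+x\sqrt k/2$. The de Moivre–Laplace theorem gives $2^{-k}\binom ka\sim\sqrt{2/(\pi k)}\,e^{-x^2/2}$, uniformly for $|x|\le L$. Keeping only these terms in the definition of $\ell_k$ gives a Riemann sum, and
$$\liminf_{k\to\infty}\frac{\ell_k}{\sqrt k}\ge\sqrt{\frac2\pi}\left(\frac12\int_{-L}^Le^{-x^2/4}\,dx\right)^2 .$$
The right-hand side tends to $\sqrt{2\pi}$ as $L\to\infty$. Hence $\ell_k\sim\sqrt{2\pi k}$. ∎
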